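# Bichain and split permutation graphs via words: a short proof of minimality and of the canonical antichain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atminas, Brignall, Lozin and Stacho proved that bichain graphs and split permutation graphs form minimal hereditary classes of unbounded clique-width, and that each class contains a canonical labelled infinite antichain with two labels. We give a short proof that starts from the definitions and treats both classes at once. The only result we quote is Higman's lemma. A breadth-first search turns each graph into a word, and a greedy search for a subsequence then gives minimality. The proof also shows that excluding an $m$-vertex member of either class bounds the linear clique-width by $14m+1$, which is optimal up to a constant factor.

## 1. Introduction

Graphs are finite and simple. A class is *hereditary* if it is closed under induced subgraphs. An *embedding* is an isomorphism onto an induced subgraph, and $G$ is *$H$-free* if $H$ does not embed in $G$.

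A *bichain graph* is a bipartite graph in which each side can be divided into at most two sets, each having neighbourhoods linearly ordered by inclusion. A *split permutation graph* is a permutation graph whose vertices can be divided into a clique and an independent set.

A quasi-order is a *well-quasi-order* (wqo) if every infinite sequence $q_1,q_2,\dots$ has $q_i\le q_j$ for some $i<j$. Graphs with vertices labelled from a quasi-order $W$ are compared by embeddings that send each vertex to one with a greater or equal label. A class is *labelled wqo* if its $W$-labelled members are wqo for every wqo $W$. A labelled infinite antichain in a class is *canonical* if every hereditary subclass containing only finitely many of its underlying graphs is labelled wqo.

**Theorem 1** (Atminas, Brignall, Lozin and Stacho [2]). *The classes of bichain graphs and of split permutation graphs are minimal hereditary classes of unbounded clique-width, and each contains a canonical labelled infinite antichain that uses two incomparable labels.*

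We prove the following quantitative form.

**Theorem 2.** *Let $\mathcal G$ be either of the two classes.*

- **(a)** *If $H\in\mathcal G$ has $m\ge1$ vertices, then every $H$-free graph in $\mathcal G$ has linear clique-width at most $14m+1$.*
- **(b)** *For every $n\ge2$, some graph in $\mathcal G$ on $n^2$ vertices has clique-width at least $n/14$.*
- **(c)** *There are graphs $A_4,A_5,\ldots\in\mathcal G$ that form an antichain when suitably labelled with two incomparable labels.*
- **(d)** *For every $k\ge4$, the $A_k$-free graphs in $\mathcal G$ are labelled wqo.*

Parts (a) and (b) give the first half of Theorem 1, and parts (c) and (d) give the second.

### Previous proofs

Korpelainen, Lozin and Mayhill [11] showed that split permutation graphs have unbounded clique-width and are not wqo.

The proof of minimality in [2] starts from the universal bichain graphs of Brignall, Lozin and Stacho [6]. It pivots these into bipartite permutation graphs, using the theory of rank-width [13, 14], and analyses how grids embed in larger grids. It then applies Lozin's minimality theorem for bipartite permutation graphs [12]. The proof that the antichain is canonical uses [6] again, together with canonical decomposition [3], letter graphs [15] and a backtracking construction in the grid. The split case is then sketched by analogy.

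Brignall and Cocks [5] later proved the clique-width half directly, including the version for linear clique-width, within a general framework of grid classes. They use Ramsey theory for the lower bound, and a decomposition into "veins", "slices" and "panels" for the upper bound. Their classes are defined by grids, so the application to our two classes still needs [6].

In 2026, Duron, Mählmann and Toruńczyk [7] proved that every hereditary class of unbounded clique-width contains an infinite antichain with two labels. That statement gives neither minimality nor canonicity.

### What is new

Our proof uses none of these results. It rests on two short arguments.

1. We regard the graph as a bipartite tournament and take distance layers from a suitable root (Lemma 3). This one lemma replaces the universal graph theorem, the canonical decomposition and the backtracking construction.
2. A failed greedy search for the word of $H$ directly defines cuts with few neighbourhood types (Section 4). This replaces pivoting and Lozin's theorem in [2], and the veins and slices of [5].

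To my knowledge, the linear bound in (a) is also new.

Several ingredients are borrowed. Our words are the grid of [6] read row by row, as in [2], and the graphs $A_k$ are those of [2]. Albert, Brignall, Ruškuc and Vatter [1] encoded 321-avoiding permutations by words that rise by at most one at each step. They also used the fact that a proper subclass avoids all shifts of one word. Cutting a graph into strips of boundedly many layers is the strategy of [12]. The use of Higman's lemma follows Petkovšek [15], and lower bounds from cuts in grids are standard (compare [8]).

We use Higman's lemma in the following form.

**Higman's lemma** [9]. *If $Q$ is a wqo, then so is the set $Q^*$ of finite sequences over $Q$, where $(p_1,\dots,p_r)\le(q_1,\dots,q_s)$ if there are $i_1<\dots<i_r$ with $p_j\le q_{i_j}$ for all $j$.*

## 2. Set-up

### Tournaments

A *bipartite tournament* $T$ has two sides $X$ and $Y$, exactly one arc between each $x\in X$ and each $y\in Y$, and no other arcs. Isomorphisms must preserve each side. Let $B(T)$ be the graph whose edges are the pairs $xy$ with $x\in X$, $y\in Y$ and $x\to y$. Let $S(T)$ be $B(T)$ with $X$ made into a clique.

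A *chain* is a list of vertices from one side along which the out-neighbourhoods weakly decrease under inclusion. Equivalently, the in-neighbourhoods weakly increase. Call $T$ *bichain* if each side can be partitioned into at most two chains. This property survives deleting vertices.

By definition, the bichain graphs are the graphs $B(T)$ with $T$ bichain. The split permutation graphs are the graphs $S(T)$ with $T$ bichain. This translation is well known [4, 11], and the appendix gives a short proof. From now on, $\Gamma$ denotes a fixed one of $B$ and $S$, and
$$\mathcal G=\{\Gamma(T): T\text{ is bichain}\}.$$

Let $u,u'$ lie on the same side. A third vertex *distinguishes* them if it is adjacent in $\Gamma(T)$ to exactly one of them. For either choice of $\Gamma$, this means that it sends an arc to exactly one of them.

### Words

A *word* $w$ is a finite sequence of non-negative integers, with letter $w(v)$ at position $v$. It is *slow* if $w(v+1)\le w(v)+1$ for all consecutive positions.

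The bipartite tournament $T(w)$ has the positions of $w$ as its vertices. Those with even letters form $X$, and those with odd letters form $Y$. For two vertices on opposite sides:

> If their letters differ by 1, the arc goes from the earlier position to the later one. Otherwise it goes from the larger letter to the smaller one.

Three properties are immediate.

- **(W1)** A subsequence $w'$ of $w$ induces $T(w')$. Adding the same even number to all letters does not change $T(w)$.
- **(W2)** Two occurrences of a letter $a$ are distinguished only by the occurrences of $a\pm1$ between them.
- **(W3)** If $u\to v$, then $w(v)\le w(u)+1$.

There is also a fourth.

- **(W4)** $T(w)$ is bichain. Its chains are the residue classes of letters modulo 4, each listed by decreasing letter, with equal letters listed from left to right.

Indeed, let $u$ precede $u'$ in such a list. If their letters are equal, any $v$ that distinguishes them has $u\to v\to u'$. Otherwise, by (W3), every out-neighbour of $u'$ has letter at most $w(u)-3$, and so is an out-neighbour of $u$.

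### Clique-width

The *clique-width* of $G$ is the least number of colours needed to build $G$ with four operations: create a coloured vertex, take a disjoint union, add all edges between two distinct colours, and change one colour into another. For *linear clique-width*, each union must add a single vertex. It is therefore at least the clique-width.

For $U\subseteq V(G)$, call two vertices of $U$ *equivalent* if they have the same neighbours outside $U$. Let $\mu(U)$ be the number of equivalence classes. We need two standard facts.

**(C1)** *If the vertices of $G$ can be ordered so that $\mu(U)\le k$ for every initial segment $U$, then $G$ has linear clique-width at most $k+1$.*

Suppose $G[U]$ has been built with one colour for each class. Add the next vertex $v$ in a spare colour, and join it to the classes adjacent to it. Equivalent vertices of $U$ remain equivalent in $U\cup\{v\}$, so merging colours restores one colour for each class.

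**(C2)** *If $G$ has $N\ge2$ vertices and clique-width $k$, then $\mu(U)\le k$ for some $U$ with $N/3\le|U|\le2N/3$.*

Follow the construction backwards, entering a larger part of each union, until the current vertex set $U$ first has size at most $2N/3$. Then $|U|\ge N/3$. Vertices with the same colour at this stage receive the same neighbours outside $U$.

## 3. From tournaments to words

**Lemma 3.** *Every non-empty bichain tournament $T$ has a non-empty vertex set $R$ such that no arc leaves $R$, and $T[R]\cong T(w)$ for a slow word $w$ beginning with $0$ or $1$.*

*Proof.* Fix a partition of each side into at most two non-empty chains.

*Step 1: the root.* Consider the last vertices of the chains. If $p$ of them lie in $X$ and $q$ in $Y$, they span $pq\le p+q$ arcs, since $p,q\le2$. So one of them, $r$, has at most one out-neighbour among them. A vertex that sends an arc into a chain also sends an arc to the last vertex of that chain. Hence all out-neighbours of $r$ lie in one chain.

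Let $L_i$ be the set of vertices at directed distance $i$ from $r$, and let $R=L_0\cup L_1\cup\cdots$. No arc leaves $R$.

*Step 2: each layer lies in one chain.* This holds for $L_0$ and $L_1$. Suppose $L_i$ lies in the chain $C$. Let $u'\in L_{i+2}$, and choose a path $u\to v\to u'$ with $u\in L_i$.

Suppose $u'\in C$. Since $v$ is an out-neighbour of $u$ but not of $u'$, the vertex $u$ precedes $u'$ in $C$. In particular $u\ne r$, so $u$ has an in-neighbour in $L_{i-1}$. That vertex is also an in-neighbour of $u'$, contradicting $u'\in L_{i+2}$. Thus $L_{i+2}$ is empty or lies in the other chain on the side of $C$.

*Step 3: the word.* Give the vertices of $L_i$ the letter $i$ if $r\in X$, and the letter $i+1$ if $r\in Y$. Starting with $r$, we arrange $R$ in a line one layer at a time, keeping each layer in its chain order.

Suppose $L_0,\dots,L_i$ have been placed. By Step 2, the in-neighbours in $L_i$ of a vertex $v\in L_{i+1}$ form a non-empty initial segment of $L_i$. This segment weakly grows as $v$ moves along $L_{i+1}$. Directly after each $u\in L_i$, insert in chain order the vertices of $L_{i+1}$ whose segment ends at $u$. Then $L_{i+1}$ appears in chain order, and all arcs between $L_i$ and $L_{i+1}$ go from left to right. The word stays slow, because each run of the new largest letter follows a letter smaller by one.

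Finally, by the definition of distance, every arc between $L_i$ and $L_j$ with $j\ge i+3$ goes from $L_j$ to $L_i$. So the resulting word represents $T[R]$. ∎

**Corollary 4.** *Every bichain tournament on $m$ vertices is isomorphic to $T(h)$ for a slow word $h$ with all letters less than $4m$.*

*Proof.* Use induction, starting with the empty word. Take $R$ and $w$ from Lemma 3. The letters of $w$ are at most $|R|$. Take a word for $T-R$ by induction, add $4|R|$ to its letters, and write $w$ after it. Every letter of the first part exceeds every letter of $w$ by at least 3. So the word is slow, and all arcs between the two parts point into $R$, as they do in $T$. All letters are less than $4m$. ∎

## 4. Minimality: proof of (a)

Let $G\in\mathcal G$ be $H$-free. By Corollary 4, write $G=\Gamma(T(w))$ and $H=\Gamma(T(h))$, where $h$ is slow and has letters less than $4m$.

For each $s\in\{-4m,0,4m,8m,\dots\}$, read $w$ from left to right, searching greedily for the subsequence
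$$h(1)+s,\ h(2)+s,\ \dots,\ h(m)+s.$$
Let $\theta_s(v)$ be the letter being sought on arrival at position $v$. If $w(v)=\theta_s(v)$, call $v$ an *$s$-hit* and go on to seek the next letter.

Since $G$ is $H$-free, (W1) shows that the search never finishes. So there are at most $m-1$ $s$-hits, and $s\le\theta_s(v)<s+4m$ at every position $v$. Put
$$U_s=\{v: w(v)\le\theta_s(v)\}.$$
Then $\emptyset=U_{-4m}\subseteq U_0\subseteq U_{4m}\subseteq\cdots$, and these sets exhaust $V(G)$.

**Claim.** *Let $u<u'$ be successive occurrences of a letter $a$. If $u'\in U_s$ and $u'$ is not an $s$-hit, then $U_s$ contains $u$ and every vertex that distinguishes $u$ from $u'$.*

*Proof.* The value of $\theta_s$ changes only just after a hit. Since $h$ is slow, it never rises by more than 1. So $\theta_s(v)\le a<\theta_s(v+1)$ forces $w(v)=\theta_s(v)=a$.

Now $\theta_s(u')>a$, and the letter $a$ does not occur strictly between $u$ and $u'$. Working backwards from $u'$, we get $\theta_s(v)\ge a+1$ for $u<v\le u'$, and then $\theta_s(u)\ge a$. The claim follows from (W2). ∎

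Order the vertices by listing the sets $U_0,\ U_{4m}\setminus U_0,\ U_{8m}\setminus U_{4m},\dots$ in turn, each from left to right. Let $U$ be an initial segment. For some $s$ and $t=s+4m$, we can split $w=w'w''$ so that $U$ agrees with $U_t$ on $w'$ and with $U_s$ on $w''$.

All vertices with letter at most $s$ lie in $U$. By (W3), those with letter less than $s$ have no out-neighbour outside $U$. They therefore lie in at most two equivalence classes, one for each side.

Consider the leftmost vertex of any other class. By the Claim, it is one of the following:

- an $s$-hit or a $t$-hit;
- the first occurrence in $w'$ of a letter in $[s,s+8m)$;
- the first occurrence in $w''$ of a letter in $[s,s+4m)$.

Hence
$$\mu(U)\le 2+2(m-1)+8m+4m=14m,$$
and (C1) proves (a). ∎

## 5. Unbounded clique-width: proof of (b)

List the points $(x,y)$ of the square grid $\{1,\dots,n\}^2$ by increasing *level* $x+y$, breaking ties arbitrarily. Give $(x,y)$ the letter $n+x-y$. Call the resulting word $q_n$, and let $k$ be the clique-width of $\Gamma(T(q_n))\in\mathcal G$.

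Let $u$ have letter $a$ and level $\ell$, and let $v$ be next to $u$ in a row or column of the grid. Then $v$ has letter $a\pm1$ and level $\ell\pm1$. Consider the chain of $u$ given by (W4).

- If $v$ has level $\ell+1$, then $u\to v$. Each later vertex $u'$ of the chain has letter $a$ and level at least $\ell+2$, or has letter at most $a-4$. So $v\to u'$.
- If $v$ has level $\ell-1$, then $v\to u$. Each earlier vertex $u'$ of the chain has letter $a$ and level at most $\ell-2$, or has letter at least $a+4$. So $u'\to v$.

Thus $v$ distinguishes $u$ from all later vertices of its chain, or from all earlier ones.

Take $U$ from (C2). If $u\in U$ is next to a grid point outside $U$, then $u$ is first or last among the vertices of its chain that are equivalent to it. There are four chains and at most $k$ classes, so there are at most $8k$ such points $u$. Call a row or column *mixed* if it meets both $U$ and its complement. Each mixed line contains such a point, so at most $8k$ rows and at most $8k$ columns are mixed.

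If $8k\ge n$, we are done. Otherwise there are an unmixed row and an unmixed column. Every row meets every column, so the unmixed lines lie either all in $U$ or all in its complement. The other of these two sets is confined to the intersections of mixed rows with mixed columns. Hence $n^2/3\le(8k)^2$, which gives $k\ge n/14$. ∎

## 6. The canonical antichain: proofs of (c) and (d)

For $k\ge4$, let $T_k=T(0,1,\dots,2k-1)$ and $A_k=\Gamma(T_k)$. Identify each vertex with its letter. Label $0$ and $2k-1$ white and all other vertices black, the two labels being incomparable.

**Lemma 5.** *Suppose $B(T)$ is connected and every vertex of $T$ lies on a directed 4-cycle. Then every embedding of $\Gamma(T)$ in a graph $\Gamma(T')$ either preserves the sides and all arcs, or swaps the sides and reverses all arcs.*

*Proof.* The sides and the edges determine the arcs, so it suffices to consider the sides. For $\Gamma=B$, a connected bipartite graph has only one bipartition. For $\Gamma=S$, a directed 4-cycle induces a four-vertex path. In a split graph, such a path must have its middle vertices in the clique and its ends in the independent set. So the sides are preserved. ∎

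*Proof of (c).* Any four consecutive vertices of $T_k$ form a directed cycle. In $B(T_k)$, the edges $\{2i,2i+1\}$ and $\{2j,2j+1\}$ are joined by an edge whenever $|i-j|\ge2$. So $B(T_k)$ is connected for $k\ge4$, and Lemma 5 applies.

Consider a labelled embedding of $A_k$ in $A_l$, so that $k\le l$. It maps white vertices to white vertices. In either case of Lemma 5, the image of the path $0\to1\to\dots\to2k-1$ is therefore a directed path of length $2k-1$ from $0$ to $2l-1$. By (W3), $2l-1\le2k-1$. Hence $k=l$. ∎

*Proof of (d).* Let $T$ be bichain and let $G=\Gamma(T)$ be $A_k$-free. Apply Lemma 3 repeatedly, each time deleting the set it provides. This partitions $T$ into blocks $R_1,\dots,R_p$, with every arc between two blocks pointing into the earlier block. Each block is represented by a slow word beginning with 0 or 1.

If one of these words had a letter greater than $2k$, slowness would make the first occurrences of $2,3,\dots,2k+1$ appear in this order. By (W1), they would induce $A_k$. So all the words are over the finite alphabet $\Sigma=\{0,\dots,2k\}$.

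Let $W$ be a wqo. Order $\Sigma\times W$ by putting $(a,\lambda)\le(a',\lambda')$ if $a=a'$ and $\lambda\le\lambda'$. This is a wqo because $\Sigma$ is finite. Encode a $W$-labelled copy of $G$ by its sequence of labelled words. The code lies in
$$\big((\Sigma\times W)^*\big)^*,$$
which is a wqo by two applications of Higman's lemma.

An inequality between two codes gives an injection on vertices that preserves the letters, the order inside each block and the order of the blocks. It therefore preserves the sides and all arcs. It also weakly increases labels, so it is a labelled embedding of the graphs. ∎

This completes the proof of Theorem 2, and hence of Theorem 1.

## 7. The linear bound is optimal

This section is not needed for Theorem 1.

**Proposition 6.** *For every $n\ge2$, there are a graph $H\in\mathcal G$ on $8n$ vertices and an $H$-free graph in $\mathcal G$ of clique-width at least $n/14$.*

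*Proof.* Let $h$ be the concatenation of the words $(6i,6i+1,6i+2,6i+3)$ for $0\le i<2n$, and let $H=\Gamma(T(h))$. The tournament $T(h)$ consists of $2n$ directed 4-cycles, with all arcs between two of them pointing into the earlier one. It satisfies the hypotheses of Lemma 5. So if $H$ embeds in $\Gamma(T(q_n))$, then $T(q_n)$ has $2n$ disjoint directed 4-cycles, no two of which have arcs between them in both directions.

A directed 4-cycle in $T(q_n)$ has an arc going from right to left, and this arc lowers the letter by at least 3. By (W3), the letters of the cycle are therefore $a,a+1,a+2,a+3$ for some $a$. Since $q_n$ uses only $2n-1$ distinct letters, two of the cycles have the same $a$. Each then sends an arc to the other, from its letter $a+3$ to the other's letter $a$. This contradiction shows that the graph of Section 5 is $H$-free. ∎

## Appendix: split permutation graphs are the graphs $S(T)$ with $T$ bichain

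We use the familiar picture of skew-merged permutations (see, for example, [10]). A permutation graph is given by points in the plane, no two sharing a coordinate. Two points are adjacent when the segment between them has negative slope.

Call such a point set a *cross* if it consists of a decreasing sequence $X$ in the open quadrants II and IV, and an increasing sequence $Y$ in the open quadrants I and III. The quadrants of any $x\in X$ and $y\in Y$ share a half-axis. The two points are adjacent exactly when $x$ lies farther out along that half-axis. So the graph of a cross is $S(T)$, where each arc points from the farther point to the nearer one along their shared half-axis. Each quadrant, listed from the outside in, is a chain of $T$.

Now take a split permutation graph. Its clique lies on the graph of a decreasing bijection $\mathbb R\to\mathbb R$, and its independent set lies on the graph of an increasing one. Put the origin where these two curves meet. If a vertex lies there, slide it slightly along its curve. The points now form a cross, so the graph is $S(T)$ with $T$ bichain.

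Conversely, let $T$ be bichain. Assign the two chains of $X$ to quadrants II and IV, and the two chains of $Y$ to quadrants I and III, allowing empty chains. Two chains $C,D$ on opposite sides can be merged into one list that keeps both chain orders and has all arcs pointing forwards. To do this, insert the vertices of $D$ as in Step 3 of Lemma 3, placing at the front those with no in-neighbour in $C$. Use this list to assign coordinates along the half-axis shared by $C$ and $D$, from the outside in. Doing this for all four half-axes produces a cross whose tournament is $T$. So $S(T)$ is a split permutation graph. ∎

## References

1. M. Albert, R. Brignall, N. Ruškuc and V. Vatter, Rationality for subclasses of 321-avoiding permutations, *European J. Combin.* 78 (2019), 44–72. arXiv:1602.00672.
2. A. Atminas, R. Brignall, V. Lozin and J. Stacho, Minimal classes of graphs of unbounded clique-width defined by finitely many forbidden induced subgraphs, *Discrete Appl. Math.* 295 (2021), 57–69. arXiv:1503.01628.
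3. A. Atminas and V. Lozin, Labelled induced subgraphs and well-quasi-ordering, *Order* 32 (2015), 313–328.
4. C. Benzaken, P. L. Hammer and D. de Werra, Split graphs of Dilworth number 2, *Discrete Math.* 55 (1985), 123–127.
5. R. Brignall and D. Cocks, A framework for minimal hereditary classes of graphs of unbounded clique-width, *SIAM J. Discrete Math.* 37 (2023), 2558–2584. arXiv:2203.15446.
6. R. Brignall, V. Lozin and J. Stacho, Bichain graphs: geometric model and universal graphs, *Discrete Appl. Math.* 199 (2016), 16–29.
7. J. Duron, N. Mählmann and S. Toruńczyk, Hereditary 2-WQO graph classes have bounded clique-width, arXiv:2607.10939 (2026).
8. M. C. Golumbic and U. Rotics, On the clique-width of some perfect graph classes, *Internat. J. Found. Comput. Sci.* 11 (2000), 423–443.
9. G. Higman, Ordering by divisibility in abstract algebras, *Proc. London Math. Soc.* (3) 2 (1952), 326–336.
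10. V. Jelínek and J. Kynčl, Hardness of permutation pattern matching, arXiv:1608.00529 (2016).
11. N. Korpelainen, V. Lozin and C. Mayhill, Split permutation graphs, *Graphs Combin.* 30 (2014), 633–646.
12. V. Lozin, Minimal classes of graphs of unbounded clique-width, *Ann. Comb.* 15 (2011), 707–722.
13. S. Oum, Rank-width and vertex-minors, *J. Combin. Theory Ser. B* 95 (2005), 79–100.
14. S. Oum and P. Seymour, Approximating clique-width and branch-width, *J. Combin. Theory Ser. B* 96 (2006), 514–528.
15. M. Petkovšek, Letter graphs and well-quasi-order by induced subgraphs, *Discrete Math.* 244 (2002), 375–388.
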